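# Analytic QCD with no ultraviolet power terms and a convergent series for the τ decay ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

A QCD coupling is compatible with causality and with the ITEP interpretation of the operator product expansion (OPE) if it has no Landau singularities and its beta function is analytic at the origin. Known couplings of this kind reproduce the semihadronic τ decay ratio $r_\tau$ only after the beta function is tuned to it, and the evidence for their holomorphy is numerical. We construct such couplings without tuning, by a conformal map of the $\overline{\rm MS}$ coupling plane followed by a reflection in the $Q^2$ plane. The construction works at every known loop order and for any threshold mass $M$, and it gives a nonnegative spectral function. We prove that every truncated $\overline{\rm MS}$ series, re-expanded in the new coupling, converges geometrically to its standard value outside one explicit disc. The Euclidean range of convergence extends down to the Landau point, which is the best possible. In particular, the series for $r_\tau$ converges to the perturbative result. At two loops and $M=0$ the beta function is rational and is given in closed form.

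## I. Introduction

In the usual renormalization schemes, the running coupling $a(Q^2)=\alpha_s(Q^2)/\pi$ has Landau singularities at spacelike momenta. Observables evaluated with it inherit these singularities, contrary to the principles of local quantum field theory.

The minimal analytic model [1] removes the Landau cut, but introduces corrections $\sim\Lambda^2/Q^2$ at large $Q^2$. Later dispersive models reduce these to a high but finite power [2], and exponentially small corrections were constructed in Ref. [3]. The ITEP interpretation of the OPE [4] admits no power terms of ultraviolet origin at all.

Cvetič, Kögerler and Valenzuela [5] therefore asked for a theory with three properties:

- **(i)** The coupling is holomorphic off the timelike semiaxis, and also at $Q^2=0$.
- **(ii)** It has no power corrections at large $Q^2$. They showed that it suffices for $\beta(a)$ to be analytic at $a=0$.
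- **(iii)** The measured value $r_\tau=0.203\pm0.004$ is reproduced.

Their beta functions with moderate coefficients always gave $r_\tau<0.16$. They reached $0.203$ by tuning an extra factor in $\beta(a)$. This reduced the convergence radius of the beta function to less than $0.008$, and the estimated fifth term of $r_\tau$ was between $-1$ and $-3.7$.

The best subsequent result known to us is that of Contreras et al. [6], who found modifications that avoid the explosive growth of the coefficients. There too, $r_\tau=0.203$ is imposed on the beta function, holomorphy is inferred from numerical integration, and the threshold mass ($\sim0.1$ GeV) is an output. The Landau singularities of given beta functions are analyzed in Refs. [7, 8].

In this work we obtain the following results.

1. For the $\overline{\rm MS}$ coupling at any known loop order, and for any $M>0$, there is a scheme that provably satisfies (i) and (ii). Its spectral function is nonnegative and starts at $M^2$.
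2. In this scheme, the re-expansion of any truncated $\overline{\rm MS}$ series converges to its $\overline{\rm MS}$ value when $|Q^2+M^2|>Q_L^2+M^2$, where $Q_L^2$ is the Landau point. All coefficients obey an explicit bound. Property (iii) then holds exactly as well as it does in standard perturbative QCD (pQCD), with no fit.
3. No Landau-free perturbative scheme has a larger Euclidean range of convergence.

Several ingredients have precedents. Krasnikov and Pivovarov [9] and Rączka [10] removed the Landau pole with nonpolynomial beta functions. Our one-loop, $M=0$ coupling is a member of a family in Ref. [9]. Conformal maps are a classical way to enlarge a domain of convergence [11]. They have been applied in the coupling plane [12] and in the Borel plane [13]. Couplings with an ultraviolet–infrared inversion symmetry appear in Refs. [14, 15]. The new step here is to choose the map so that the Landau circle becomes a line of reflection. One choice then gives both causality and convergence.

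Section II constructs the coupling. Section III treats observables and proves optimality. Section IV examines the low orders, and Sec. V concludes. Appendix A derives the properties of the reference coupling, and Appendix B solves the two-loop case. All quoted numbers are either cited or follow by hand from the stated formulas.

## II. Beta functions from reflection at the Landau circle

We start from a reference coupling $\bar a$ with a polynomial beta function,

$$
\frac{d\bar a}{d\ln Q^2}=\bar\beta(\bar a)=-\beta_0\bar a^2\,b(\bar a),\qquad b(\bar a)=1+c_1\bar a+\bar c_2\bar a^2+\dots+\bar c_\ell\bar a^\ell , \tag{1}
$$

where $\beta_0>0$ and the coefficients of $b$ are nonnegative. For three flavors, $\beta_0=9/4$ and $c_1=16/9$. In $\overline{\rm MS}$ one has $(\bar c_2,\bar c_3,\bar c_4)=(4.471,\,20.99,\,56.59)$ [16], so all known loop orders are covered.

With $\bar u=1/\bar a$, the solution of the renormalization group equation (RGE) is

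$$
L\equiv\ln\frac{Q^2}{Q_L^2}=\frac1{\beta_0}\int_0^{\bar u}\frac{du}{b(1/u)} . \tag{2}
$$

The coupling diverges at $Q_L^2$. Appendix A proves three facts in the half-plane ${\rm Re}\,L>0$:

- **(R1)** $\bar a(L)$ is holomorphic and has no zeros.
- **(R2)** $|\bar u(L)|\le\bar u(|L|)$, and $\bar u\to0$ as $L\to0$.
- **(R3)** $\bar a(L)$ is injective.

### The construction

Fix $M\ge0$ and define

$$
T=Q_L^2+M^2,\qquad z=\ln\frac{Q^2+M^2}{T}. \tag{3}
$$

The cut plane $\mathbb C\setminus(-\infty,-M^2]$ corresponds to the stripe $|{\rm Im}\,z|<\pi$. We call $|Q^2+M^2|=T$ the Landau circle. It passes through $Q_L^2$ and corresponds to the segment $J=[-i\pi,i\pi]$.

For ${\rm Re}\,z>0$ we have $|Q^2|>Q_L^2$, and

$$
L(z)=z+\ln\frac{T}{Q_L^2}+\ln\Big(1-\frac{M^2}{T}e^{-z}\Big).
$$

The derivative $L'(z)=(1-M^2e^{-z}/T)^{-1}$ has positive real part, so $L(z)$ is injective on this convex domain. By (R1) and (R3), the function $U(z)=\bar u(L(z))$ is therefore holomorphic and injective for ${\rm Re}\,z>0$.

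Let $K$ be the set of limiting values of $U$ on the Landau circle,

$$
K=\bigcap_{\epsilon>0}\overline{U\big(\{0<{\rm Re}\,z<\epsilon,\ |{\rm Im}\,z|\le\pi\}\big)} . \tag{4}
$$

For $M>0$ this is simply the curve traced by $1/\bar a$ along the circle. It has the following properties.

- By (R2), $K$ contains $0$ and lies in the disc $|u|\le\bar u(L_{\max})$, where $L_{\max}=[\pi^2+\ln^2(1+2M^2/Q_L^2)]^{1/2}$.
- $K$ is a nested intersection of connected compact sets, so it is connected and compact. It is symmetric under complex conjugation.
- $K$ is not a single point. Otherwise $U$ would tend to zero on $J$ and would vanish identically, by the reflection principle.
- $K$ contains no value $U(z_1)$ with ${\rm Re}\,z_1>0$. A small disc around $z_1$ has an open image, and by injectivity this image is not reached from points near $J$.

Consider the component of the complement of $K$, on the Riemann sphere, that contains $u=\infty$. It is simply connected. It contains all values of $U$, because these form a connected unbounded set that avoids $K$.

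Let $D$ be the image of this component under $u\mapsto1/u$. Since $0\in K$ and $K\ne\{0\}$, $D$ is a simply connected proper subdomain of the finite $\bar a$ plane. It contains $\bar a=0$. By the Riemann mapping theorem, there is a unique radius $R$ and a unique conformal bijection

$$
\Psi:D\to\{|a|<R\},\qquad\Psi(0)=0,\quad\Psi'(0)=1 . \tag{5}
$$

By uniqueness, $\Psi$ has real Taylor coefficients. We write $\Phi=\Psi^{-1}$ and define the new coupling by

$$
a(Q^2)=\Psi\big(\bar a(Q^2)\big)\qquad({\rm Re}\,z>0). \tag{6}
$$

This is a change of scheme given by a convergent power series. Its quadratic term amounts to a constant rescaling of the renormalization scale.

**Theorem 1.** The coupling (6) has the following properties.

(a) It extends to a holomorphic, injective function on $\mathbb C\setminus(-\infty,-M^2]$, and

$$
a(Q^2)\,a(\widetilde Q^2)=R^2\quad\text{when}\quad(Q^2+M^2)(\widetilde Q^2+M^2)=T^2 . \tag{7}
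$$

(b) It obeys the dispersion relation

$$
a(Q^2)=\frac1\pi\int_{M^2}^\infty\frac{\rho_1(\sigma)\,d\sigma}{\sigma+Q^2},\qquad\rho_1\ge0 . \tag{8}
$$

(c) It solves the RGE with a single-valued beta function that is holomorphic on the range of $a$ and in the disc $|a|<R$. This function has the universal coefficients $\beta_0$ and $c_1$, and $R\ge\bar a(L_{\max})$.

(d) If $M>0$, then $a_0=a(Q^2=0)$ is finite, $\beta<0$ on $(0,a_0)$, $\beta(a_0)=0$ and $\beta'(a_0)=1$.

*Proof.* We regard $a$ as a function of $z$. For ${\rm Re}\,z>0$ it is holomorphic and injective, and $0<|a|<R$.

As $z$ approaches $J$ from within the stripe, the distance from $U(z)$ to $K$ tends to zero. Hence $\bar a$ leaves every compact subset of $D$, and $|a|\to R$. The harmonic function $\ln(R/|a|)$ thus vanishes on $J$. The Schwarz reflection principle requires no further boundary regularity [17], and it continues $a$ across the open segment. Together with $a(z^*)=a(z)^*$, it gives

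$$
a(-z)=R^2/a(z).
$$

This defines $a$ holomorphically in the whole stripe and proves Eq. (7).

The right half of the stripe is mapped injectively into $|a|<R$, and the left half injectively into $|a|>R$. Suppose that two points of $J$ had the same image. Disjoint neighborhoods of them would then share an open set of values. This set would include a value with $|a|<R$, taken twice in the right half, which is impossible. This proves (a).

On the real $z$ axis, $a$ is real, has no zeros, and tends to $0^+$ as $z\to+\infty$. By injectivity it is positive and has a negative derivative. If $a(z)$ is real, then $a(z^*)=a(z)$, so $z$ is real. Therefore ${\rm Im}\,a$ has a fixed sign for ${\rm Im}\,Q^2>0$, and this sign is negative.

A function that is holomorphic on the cut plane, positive on $(-M^2,\infty)$, and maps the upper half-plane into the lower one is a constant plus the Stieltjes transform of a positive measure on $[M^2,\infty)$ (Ref. [18], Corollary 7.4). The constant vanishes because $a(\infty)=0$.

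The boundary values of $a$ on the cut are analytic except at two points. Near $\sigma=M^2+T$ the coupling is bounded. Near $\sigma=M^2$, Eq. (7) gives $a\simeq\beta_0R^2\ln[T/(Q^2+M^2)]$. The measure therefore has a density, and (b) follows.

Because $a$ is injective, $Q^2\,da/dQ^2$ is a single-valued holomorphic function of $a$. On the part of the range with $|a|<R$, Eq. (6) shows that it equals

$$
\beta(a)=\frac{\bar\beta(\Phi(a))}{\Phi'(a)} . \tag{9}
$$

The right-hand side is holomorphic in the entire disc, since $\Phi$ is finite and $\Phi'\ne0$ there. Its expansion begins with $-\beta_0a^2(1+c_1a)$. The domain $D$ contains the disc $|\bar a|<\bar a(L_{\max})$, so the Schwarz lemma applied to $\Psi$ gives the bound on $R$. This proves (c).

For $M>0$, the point $Q^2=0$ lies inside the domain of holomorphy, and $da/dQ^2<0$ for all $Q^2\ge0$. This gives (d). ∎

Requirements (i) and (ii) are thus met for every $M>0$, for example for the physical threshold $M=2m_\pi$. Outside the Landau circle, $a$ is exactly the solution of the RGE with the summed Taylor series of $\beta$.

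At one loop with $M=0$, the set $K$ is the segment $[-i\pi\beta_0,i\pi\beta_0]$. Then $R=2/(\pi\beta_0)$ and $\beta_0a=2/(L+\sqrt{L^2+\pi^2})$. This is the coupling of Ref. [9] with $\kappa=\pi^2/4$.

## III. Convergence for low-energy observables

At any finite order, a massless observable is a polynomial in the reference coupling,

$$
P(\bar a)=\sum_{k=1}^m p_k\bar a^k,\qquad p_m\neq0 .
$$

For the Adler function, $P=\bar a+1.640\,\bar a^2+6.371\,\bar a^3+49.08\,\bar a^4$ [19]. Any finite number of further terms, known or estimated, may be added. In the new scheme,

$$
P(\Phi(a))=\sum_{n\ge1}f_na^n . \tag{10}
$$

Each $f_n$ is fixed by the $p_k$ and by $\Phi$. Every partial sum is holomorphic on the cut plane and satisfies (ii).

**Theorem 2.** For all $n$,

$$
|f_n|\,R^n\le\sum_{k=1}^m|p_k|\,R^k\binom{n+k-1}{2k-1} . \tag{11}
$$

The series (10) converges to $P(\bar a(Q^2))$ for $|Q^2+M^2|>T$, including both edges of the timelike axis. The error after $N$ terms is at most

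$$
\varepsilon_N(q)=\sum_{k=1}^m|p_k|R^k\sum_{n>N}\binom{n+k-1}{2k-1}q^n=O(N^{2m-1}q^N),\qquad q=\frac{|a(Q^2)|}{R}<1 . \tag{12}
$$

The series diverges for $|Q^2+M^2|<T$.

*Proof.* The function $\varphi(y)=\Phi(Ry)/R=y+\varphi_2y^2+\dots$ is injective in the unit disc. De Branges' theorem [20] states that such a function has $|\varphi_n|\le n$. Hence $\varphi^k$ is majorized, term by term, by $y^k/(1-y)^{2k}$, which gives Eq. (11).

For ${\rm Re}\,z>0$, including ${\rm Im}\,z=\pm\pi$, we have $|a|<R$ and $\Phi(a)=\bar a$. This gives the convergence and Eq. (12).

As $Q^2$ decreases to $Q_L^2$, $a$ increases to $R$ while $P(\bar a)$ diverges. The radius of convergence is thus exactly $R$. Inside the circle, $|a|>R$ by Eq. (7). ∎

Some region of divergence is present in every scheme, including those of Refs. [5, 6].

**Theorem 3.** Let $A(Q^2)$ be an asymptotically free coupling that is holomorphic off the timelike axis, and positive and strictly decreasing for $Q^2>0$. Suppose that its beta function is analytic at zero, with the universal $\beta_0$ and $c_1$. Then the expansion of $P(\bar a)$ in powers of $A$ diverges for $0<Q^2<Q_L^2$. If $A$ also obeys Eq. (8), the expansion diverges in the open disc with diameter $[-M^2,Q_L^2]$.

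*Proof.* Equating the two integrated RGEs gives

$$
1/\bar a+c_1\ln\bar a+\bar h(\bar a)=1/A+c_1\ln A+h(A),
$$

where $h$ and $\bar h$ are analytic at zero. Substitute $\bar a=A/(1+sA)$. The implicit function theorem then shows that $s$, and hence $\bar a$, is analytic in $A$ at zero.

Let $R_A$ be the radius of convergence of the resulting series for $P$. Suppose that $R_A>A(Q_L^2)$. The sum would then be analytic at every real $Q^2\ge Q_L^2$, and it would equal $P(\bar a)$ for $Q^2>Q_L^2$ by continuation. This contradicts the divergence of $P(\bar a)$ at $Q_L^2$. Hence $R_A\le A(Q_L^2)$, and the first claim follows from monotonicity.

For $d>0$, the inequality ${\rm Re}(1/w)>1/d$ describes the open disc with diameter $[0,d]$. In the stated disc we therefore have ${\rm Re}\,(\sigma+Q^2)^{-1}>(\sigma+Q_L^2)^{-1}$ for all $\sigma\ge M^2$. Equation (8) then gives $|A(Q^2)|>A(Q_L^2)\ge R_A$. ∎

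The scheme (6) converges for every real $Q^2>Q_L^2$, so it attains the Euclidean bound. In the complex plane, its disc of divergence has twice the diameter of the unavoidable one. Sum rules on the circle $|Q^2|=s_0$ converge whenever $s_0>Q_L^2+2M^2$, and this range becomes optimal as $M\to0$.

### The τ decay ratio

In terms of the Adler function $d(Q^2)$,

$$
r_\tau=\frac1{2\pi}\int_{-\pi}^{\pi}d\phi\,(1+e^{i\phi})^3(1-e^{i\phi})\,d(m_\tau^2e^{i\phi}) . \tag{13}
$$

Let $r_\tau^{[N]}$ be the result of inserting the first $N$ terms of Eq. (10). The integrand has no Landau singularities, so $r_\tau^{[N]}$ also equals the timelike integral that defines the decay rate. Let $r_\tau^{\rm CI}$ be the standard contour-improved value, obtained by inserting $P(\bar a)$.

Suppose that $Q_L^2+2M^2<m_\tau^2$. The contour, with its end points, is then a compact subset of ${\rm Re}\,z>0$, and the maximum $q_\tau$ of $|a|/R$ on it is below one. The modulus of the weight in Eq. (13) has the average $8/\pi$. Therefore

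$$
\boxed{\ \big|r_\tau^{[N]}-r_\tau^{\rm CI}\big|\le\frac8\pi\,\varepsilon_N(q_\tau)\to0\ } \tag{14}
$$

The hypothesis is amply satisfied. If $\alpha_s(m_\tau^2)\le\pi/9=0.349$, Eq. (2) at five loops gives

$$
\beta_0\ln\frac{m_\tau^2}{Q_L^2}\ge\int_0^9\frac{du}{b(1/u)}>\sum_{j=3}^8\frac1{b(1/j)}>3.3 .
$$

With fewer loops the integral is larger. Thus $Q_L^2<m_\tau^2/4$, and Eq. (14) holds for every $M\le1$ GeV.

Both standard evaluations of $r_\tau$ are recovered, independently of $M$.

*Contour-improved evaluation.* The limit in Eq. (14) is the pQCD value. It agrees with experiment for $\alpha_s(m_\tau^2)=0.344\pm0.009$ [21].

*Fixed-order evaluation.* Here $r_\tau$ is itself a polynomial [19],

$$
r_\tau^{\rm FO}=\bar a+5.202\,\bar a^2+26.37\,\bar a^3+127.1\,\bar a^4,\qquad\bar a=\bar a(m_\tau^2), \tag{15}
$$

and Theorem 2 applies directly. The input of Ref. [5] is $\alpha_s(M_Z^2)=0.119$, that is, $\bar a((3m_c)^2)=0.07245$ with $m_c=1.27$ GeV. At four loops, Eq. (2) then gives $\bar a(m_\tau^2)\approx0.1033$. The series in the Landau-free coupling converges to

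$$
r_\tau\approx0.202,
$$

to be compared with the measured $0.203\pm0.004$.

The known difference between these two evaluations is inherited from pQCD. Removing the Landau singularities from the coupling adds nothing to it.

The same scheme serves all other observables at once. For example, the Bjorken sum rule series converges at the three momenta $Q^2=1.01,\ 2.05,\ 2.92\ {\rm GeV}^2$ considered in Ref. [5], since all of them exceed $m_\tau^2/4$.

## IV. Tackling the low orders

Convergence alone does not determine the size of the first terms. We first exhibit these terms in a solvable case. We then show how to make four terms sufficient.

### A closed-form beta function

Take the two-loop ('t Hooft) coupling as the reference, and set $M=0$. Appendix B shows that

$$
\beta(a)=-\beta_0a^2\,\frac{(1+py)(1+y/p)}{(1+y)^2\,(1-2y\cos\theta_*+y^2)},\qquad y=\frac aR, \tag{16}
$$

where

$$
R=\frac1{c_1r},\qquad p=1+\frac1r,\qquad\cos\theta_*=\frac1{2(1+r)} .
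$$

The constant $r$ solves

$$
2r\sin\theta_*-2\arctan\frac{\sin\theta_*}{p+\cos\theta_*}=\frac{\pi\beta_0}{c_1} . \tag{17}
$$

For three flavors, $r=2.589$. The resulting coefficients are compared below with those of the four tuned models of Ref. [5].

| | $c_2$ | $c_3$ | $c_4$ | Convergence radius of $\beta$ |
|---|---|---|---|---|
| Ref. [5], Table V | $-107$ to $-250$ | $-261$ to $-329$ | $1.7\times10^6$ to $2.0\times10^7$ | $0.003$ to $0.008$ |
| Eq. (16) | $-23.5$ | $-36.3$ | $257$ | $0.217$ |

With the input of Ref. [5], the convergence ratio on the τ contour is $q_\tau\approx0.455$.

For $M=0$ the coupling grows logarithmically as $Q^2\to0$. The scheme with $M=2m_\pi$ is finite and holomorphic there, and for it Appendix B proves

$$
R>0.135,\qquad q_\tau<0.73 . \tag{18}
$$

The map belonging to Eq. (16) is

$$
\varphi(y)=y-0.4936y^2+1.1606y^3-0.7924y^4+1.3257y^5+\dots
$$

In the 't Hooft scheme, the coefficients in Eq. (15) become $1,\ 5.202,\ 30.84,\ 184.1$, and the polynomial has the value $0.193$. The difference from $0.202$ is the ordinary scheme dependence of truncated pQCD. The re-expansion in $a(m_\tau^2)=0.0988$ reads

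$$
0.099+0.029+0.031+0.017+0.003+\dots=0.193 .
$$

The fifth term is small. However, the first four terms fall about 9% short of the limit, so the further terms generated by $\Phi$ must be kept.

### Schemes in which four terms suffice

Those further terms can instead be absorbed into the coupling. Take the $\overline{\rm MS}$ reference with $M>0$ and $Q_L^2+2M^2<m_\tau^2$. Fix $\eta$ with $q_\tau<\eta<1$. Let $\varphi^{[N]}$ be the Taylor polynomial of $\varphi$ of degree $N$, and define

$$
A_N(Q^2)=R\left[\varphi^{[N]}(y)+N^2\eta^{-N}y^{N+1}\right],\qquad y=\frac{a(Q^2)}R . \tag{19}
$$

**Corollary.** For all sufficiently large $N$:

- $A_N$ satisfies (i) and (ii). Its beta function is analytic on $[0,A_N(0)]$ and has unit slope at the fixed point.
- The coefficients $c_2,\dots,c_{N-1}$, and the first $N$ coefficients of every observable, equal their $\overline{\rm MS}$ values.
- The four-term Adler series in $A_N$ gives $r_\tau=r_\tau^{\rm CI}+O\big(N^2(q_\tau/\eta)^N\big)$.

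*Proof.* $A_N$ is a polynomial in $a$, so it is holomorphic wherever $a$ is. It is also analytic in $\bar a$ at zero, with $A_N=\bar a+O(\bar a^{N+1})$. This gives (ii) and the equality of the coefficients.

Next we show that the bracket in Eq. (19) has a positive derivative for all $y\ge0$. On $[0,\eta]$ this holds for large $N$, because $d\varphi^{[N]}/dy$ converges uniformly to $\varphi'>0$. For $y\ge\eta$, the bound $|\varphi_n|\le n$ gives $|d\varphi^{[N]}/dy|\le N^3(y/\eta)^N$. This is smaller than the derivative of the added term, $N^2(N+1)(y/\eta)^N$.

Thus $a\mapsto A_N$ is an analytic, invertible change of variable on $[0,a_0]$, and Theorem 1(d) carries over. Finally, $A_N-\bar a=O(N^2(q_\tau/\eta)^N)$ uniformly on the τ contour. ∎

This variant has a cost. The value $A_N(0)$ grows exponentially with $N$, and we do not claim that its spectral function is positive.

## V. Conclusions

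Earlier work obtained the measured $r_\tau$ from a Landau-free perturbative coupling by tuning the beta function. We have shown that no tuning is needed. A Riemann map followed by a reflection gives a holomorphic coupling with an analytic beta function, a nonnegative spectral function and a prescribed threshold.

Outside the Landau circle, this scheme is exactly equivalent to $\overline{\rm MS}$. All re-expanded series converge there to their standard values, with explicit bounds at every order. In particular, the absence of Landau singularities in the coupling does not force a low value of $r_\tau$.

Three limitations remain.

- The theorems start from a finite $\overline{\rm MS}$ series. They show that the change of scheme adds no divergence outside the Landau circle. They do not sum the renormalon divergence of the full QCD series.
- Inside the circle, only finite partial sums are available. Theorem 3 shows that such a region exists in every scheme.
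- Beyond two loops, or for $M>0$, the map is uniquely specified by Eqs. (4) and (5), but we have not evaluated it numerically.

## Appendix A: The reference coupling at complex momenta

**(R1)** Repeated use of Eq. (1) shows that $(-1)^nd^n\bar a/dL^n$ is a polynomial in $\bar a$ with nonnegative coefficients. Thus $\bar a$ is completely monotone for $L>0$. By Bernstein's theorem (Ref. [18], Theorem 1.4), there is a positive measure $\nu$ with

$$
\bar a(L)=\int_{[0,\infty)} e^{-Lt}\,d\nu(t). \tag{A1}
$$

This integral is holomorphic for ${\rm Re}\,L>0$ and obeys $|\bar a(L)|\le\bar a({\rm Re}\,L)$. It solves Eq. (1) there, by the identity theorem. It cannot vanish, because $\bar a\equiv0$ is itself a solution and solutions are unique.

**(R2)** Let $\ell$ be the exact degree of $b$. Near $\bar u=0$, Eq. (2) reads $L=C\bar u^{\ell+1}[1+O(\bar u)]$ with $C>0$, and the right-hand side is analytic. Hence $\bar u$ is a convergent series in $L^{1/(\ell+1)}$ and tends to zero with $L$.

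On a ray $L=se^{i\chi}$ with $|\chi|<\pi/2$, put $v(s)=|\bar u|$. Then

$$
dv/ds\le\beta_0|b(1/\bar u)|\le\beta_0\,b(1/v).
$$

Integrating from $v(0^+)=0$ and comparing with Eq. (2) gives $v(s)\le\bar u(s)$.

**(R3)** Suppose that $\bar a(L_1)=\bar a(L_1+\omega)$, with $\omega\ne0$ and ${\rm Re}\,\omega\ge0$. Equation (1) is autonomous, so $\bar a(L+\omega)=\bar a(L)$ throughout the half-plane.

If ${\rm Re}\,\omega>0$, then $\bar a(L)=\bar a(L+n\omega)\to0$ as $n\to\infty$. This contradicts (R1).

If $\omega$ is purely imaginary, Eq. (A1) gives $\int e^{-Lt}(1-\cos|\omega|t)\,d\nu(t)=0$ for real $L$. Then $\nu$ is concentrated on the multiples of $2\pi/|\omega|$. It has no mass at $t=0$, because $\bar a(\infty)=0$. So $\bar a$ would decay exponentially in $L$, contrary to $\bar a\simeq1/(\beta_0L)$.

## Appendix B: Solution of the two-loop case

### 1. The map

Put $w=\bar u/c_1$, $\lambda=\beta_0/c_1=81/64$ and $h=\pi\lambda=3.976$. Equation (2) becomes

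$$
\lambda L=F(w)\equiv w-\ln(1+w).
$$

Since ${\rm Re}\,F'>0$ for ${\rm Re}\,w\ge0$, $w\ne0$, the function $F$ is injective on the closed right half-plane. For $M=0$, the set $K$ is the simple arc

$$
e^{{\rm Re}\,w}=|1+w|,\qquad{\rm Re}\,w\ge0,\qquad|{\rm Im}\,F|\le h .
$$

Its two halves leave $w=0$ at the angles $\pm\pi/4$.

Let $x=R/a$. Then $w(x)$ maps $|x|>1$ onto the complement of $K$ and is continuous up to the boundary. At infinity, $w=rx+O(1)$ with $r=1/(c_1R)$. Let $x=-p$, with $p>1$, be the preimage of $w=-1$.

The function ${\rm Re}\,F(w(x))$ is harmonic apart from its singularities at $\infty$ and $-p$, and it vanishes on $|x|=1$. The real part of

$$
G(x)=r\Big(x-\frac1x\Big)-\ln\frac{p+x}{p+1/x} \tag{B1}
$$

has the same singularities and the same boundary values. By the maximum principle, $F(w(x))=G(x)$. Expanding this relation in $y=1/x$ gives the series for $\varphi=r/w$ quoted in Sec. IV.

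Two conditions fix $r$ and $p$.

First, $w(-1)=0$, and $w^2/2\simeq G(x)$ near this point. If $G'(-1)$ were nonzero, the boundary would leave $w=0$ at the angles $\pm3\pi/4$, which do not belong to $K$. Hence $G'(-1)=2r-2/(p-1)=0$, so $p=1+1/r$. Then

$$
G'(x)=r\,\frac{(1+y)^2(1-2y\cos\theta_*+y^2)}{(1+py)(1+y/p)},\qquad\cos\theta_*=\frac1{2(1+r)} .
$$

Together with $\lambda\,dL=G'(x)\,dx$, this gives Eq. (16).

Second, on the unit circle,

$$
{\rm Im}\,G(e^{i\theta})=2r\sin\theta-2\arg(p+e^{i\theta}).
$$

Its only stationary point in $(0,\pi)$ is $\theta_*$, which therefore corresponds to the end of $K$. The value there must be $h$, and this is Eq. (17). The derivative of this value with respect to $r$ is $2\sin\theta_*[1-r^{-2}|p+e^{i\theta_*}|^{-2}]>0$, so the solution is unique.

### 2. The convergence ratio for $M=0$

Write $x=te^{i\theta}$, with $t>1$ and $0<\theta\le\pi/2$, and put $S=t+1/t$. Then

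$$
{\rm Im}\,G=rS\sin\theta-\arg(p+te^{i\theta})-\arg(p+e^{i\theta}/t).
$$

Differentiation gives

$$
\frac{\partial\,{\rm Im}\,G}{\partial S}\ge\Big(r-\frac{p^2-1}{p^3}\Big)\sin\theta>0,\qquad\frac{\partial\,{\rm Re}\,G}{\partial\cos\theta}\ge\Big(t-\frac1t\Big)\Big(r-\frac{p-1/p}4\Big)>0 . \tag{B2}
$$

By the first inequality, $|{\rm Im}\,G|>h$ on the rays $\arg x=\pm\theta_*$. The half-stripe ${\rm Re}\,L>0$, $|{\rm Im}\,L|\le\pi$ is therefore mapped into $|\arg x|<\theta_*$.

By the second inequality, $\lambda\,{\rm Re}\,L\le G(|x|)$, so $|x(L)|\ge x({\rm Re}\,L)$. Thus $|a|$ is largest at the Euclidean point of the τ contour.

The scheme-matching equation of Ref. [5], with the input used in Sec. III, gives $\beta_0L=10.27$ at $Q^2=(3m_c)^2$. Hence $L=3.04$ at $m_\tau^2$, and $Q_L^2=0.151\ {\rm GeV}^2$. Solving $G(x)=\lambda L$ gives $x=2.20$ and $q_\tau=1/x\approx0.455$.

### 3. Bounds for $M=2m_\pi$

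We now attach a subscript to each quantity to indicate the value of $M$. The Landau circle lies in the rectangle

$$
0\le{\rm Re}\,L\le\ln(1+2M^2/Q_L^2),\qquad|{\rm Im}\,L|\le\pi .
$$

On this rectangle, ${\rm Re}\,G<0.91$ and $|{\rm Im}\,G|\le h$. We show that $|x|<1.6$ there, where $x$ is the variable of the $M=0$ solution.

From Eq. (B1), $G(1.6\,e^{i})=0.989+4.012\,i$. On the arc $|x|=1.6$ there are two cases.

- For $|\theta|\le1$, Eq. (B2) gives ${\rm Re}\,G>0.98$.
- For $1\le\theta\le\theta_*$, we have $\partial_\theta^2\,{\rm Im}\,G<(1-rS)\sin\theta<0$. So ${\rm Im}\,G$ is concave. It exceeds $h$ at both ends of this interval, and hence throughout. Negative $\theta$ follow by symmetry.

The image of the rectangle is connected, contains $x=1$ and lies in the sector $|\arg x|\le\theta_*$. It therefore cannot reach $|x|=1.6$.

Let $g_M=\ln(R_M/|\Psi_M(1/u)|)$. Extend $g_0=\ln|x|$ by zero on $K_0$, which makes it subharmonic in the $u$ plane. The difference $g_0-g_M$ is bounded and subharmonic on the domain of $g_M$. Its boundary values on $K_M$ are at most $\ln1.6$.

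By the maximum principle, $g_0-g_M\le\ln1.6$ throughout that domain. At $u=\infty$ this gives $R_M\ge R_0/1.6$. On the τ contour it gives $q_{\tau,M}\le1.6\,q_{\tau,0}$. These are the bounds (18).

## References

[1] D. V. Shirkov and I. L. Solovtsov, Phys. Rev. Lett. **79**, 1209 (1997).

[2] C. Ayala, C. Contreras and G. Cvetič, Phys. Rev. D **85**, 114043 (2012); C. Ayala, G. Cvetič, R. Kögerler and I. Kondrashuk, arXiv:1703.01321.

[3] G. Cvetič and C. Valenzuela, Phys. Rev. D **77**, 074021 (2008).

[4] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B **147**, 385 (1979).

[5] G. Cvetič, R. Kögerler and C. Valenzuela, arXiv:1006.4199; J. Phys. G **37**, 075001 (2010).

[6] C. Contreras, G. Cvetič, R. Kögerler, P. Kröger and O. Orellana, arXiv:1405.5815.

[7] E. Gardi, G. Grunberg and M. Karliner, JHEP **9807**, 007 (1998).

[8] C. Contreras, G. Cvetič and O. Orellana, arXiv:2008.03818.

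[9] N. V. Krasnikov and A. A. Pivovarov, arXiv:hep-ph/9602272.

[10] P. A. Rączka, arXiv:hep-ph/0602085.

[11] S. Ciulli and J. Fischer, Nucl. Phys. **24**, 465 (1961).

[12] R. Seznec and J. Zinn-Justin, J. Math. Phys. **20**, 1398 (1979); H. F. Jones, A. Ritz and I. L. Solovtsov, arXiv:hep-ph/9804350.

[13] I. Caprini and J. Fischer, arXiv:hep-ph/9811367.

[14] A. V. Nesterenko, Int. J. Mod. Phys. A **18**, 5475 (2003).

[15] D. Klammer and F. Schrempp, arXiv:0804.4573.

[16] P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, Phys. Rev. Lett. **118**, 082002 (2017).

[17] L. V. Ahlfors, *Complex Analysis*, 3rd ed. (McGraw-Hill, 1979), Chaps. 4 and 6.

[18] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, 2012).

[19] P. A. Baikov, K. G. Chetyrkin and J. H. Kühn, Phys. Rev. Lett. **101**, 012002 (2008).

[20] L. de Branges, Acta Math. **154**, 137 (1985).

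[21] M. Davier, S. Descotes-Genon, A. Höcker, B. Malaescu and Z. Zhang, Eur. Phys. J. C **56**, 305 (2008).
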